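\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newcommand{\cg}{\mathcal{G}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\gf}{G\mathcal{F}}
\newcommand{\hot}{\mathbin{\widetilde{\otimes}}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Stable equivariant abelianization and dimension shifting}
\author{Claude}
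\date{Autonomous unpublished manuscript}

\begin{abstract}
Dos Santos and Nie attach a topological Mackey functor $X\hot M$ to a based $G$-CW complex $X$ and a Mackey functor $M$ for a finite group $G$, and they prove that $(\varSigma^WX)\hot M$ deloops it with respect to any representation $W$. We give an elementary proof of this theorem. A dimension shift in $M$ reduces it directly to the case of the trivial group, so that no earlier equivariant delooping theorem is needed. The $RO(G)$-graded Dold-Thom theorem and a model for $HM$ are deduced.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a based space $Y$ and an abelian group $A$, let $A[Y]$ be the topological group of finite sums $\sum a_iy_i$, in which multiples of the base point count as zero. One form of the Dold-Thom theorem \cite{dt,mccord} says that
\begin{equation}\label{classical}
A[Y]\to\Omega^dA[S^d\wedge Y];\quad \sum a_iy_i\mapsto\Bigl(w\mapsto\sum a_i(w\wedge y_i)\Bigr)
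\end{equation}
is a weak equivalence when $Y$ is a CW complex. This paper shows that the equivariant version, with coefficients in any Mackey functor, follows from this one by a short homological argument.

We fix a finite group $G$ and work with compactly generated spaces. Representations are real and finite dimensional, $S^W$ is the one-point compactification of $W$, and $\varSigma^WX=S^W\wedge X$. Let $\gf$ be the category of finite $G$-sets. A point $u\in T^H$ is identified with the $G$-map $u\colon G/H\to T$ that sends $eH$ to it. A \emph{based $\cg$-space} is a contravariant functor from $\gf$ to based spaces that takes disjoint unions to products. These form a category $\cg\ct$, in which weak equivalences and smash products are defined orbit by orbit. A based $G$-space $Y$ gives the based $\cg$-space $\Phi Y=\Map_G(-,Y)$, with $\Phi Y(G/H)=Y^H$.

Dos Santos and Nie \cite{dsn} construct a based $\cg$-space $X\hot M$ from a based $G$-space $X$ and a Mackey functor $M$. For a based $G$-CW complex $X$, they prove that
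\begin{enumerate}[(i)]
\item the natural map $X\hot M\to\varOmega^W((\varSigma^WX)\hot M)$ is a weak equivalence for every representation $W$ (Theorem~\ref{main} below);
\item consequently $[\Phi S^V,X\hot M]_{\cg\ct}\cong\widetilde H^G_V(X;M)$, and the $\cg$-spaces $S^V\hot M$ yield the Eilenberg-Mac~Lane spectrum $HM$ (Theorem~\ref{rog} below).
\end{enumerate}

Their proof of the main theorem (i) passes, by the structure theorem of Greenlees and May \cite{gm}, to Mackey functors defined by modules over Weyl groups. It then quotes the theorem of dos Santos \cite{ds}, which extends work of Lima-Filho \cite{lf} and is itself statement (i) for module coefficients. That case can also be obtained from the Segal-Shimakawa theory of equivariant $\Gamma$-spaces; see \cite{shimakawa} and \cite[Theorem B.61]{schwede}. Either way, the delooping by a nontrivial representation is imported from a substantial equivariant theorem. Among later related results, Clausen, Mathew, Naumann and Noel \cite[Proposition A.10]{cmnn} use dualizability and geometric fixed points to show that representation spheres are invertible in spectral Mackey functors, and Kong, May and Zou \cite[\S6]{kmz} deloop topological Mackey functors with an operadic machine.

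The proof given here starts from the Mackey functors
$$
A_H(T)=A^{T^H},
$$
where $H$ is a subgroup and $A$ is an abelian group \emph{without any action}. For these coefficients the map in (i) is a finite product of copies of \eqref{classical}. The failure of (i) for a general $M$ is measured by a chain complex $D(M)$, concentrated in nonnegative degrees, and a dimension count shows that $D$ is an exact functor. Mapping a suitable $A_H$ to $M$ then pushes any homology of $D(M)$ down one degree. Repeating this pushes it below degree zero, so it vanishes.

Thus the theorem of \cite{ds} is recovered rather than assumed. The proof of (i) needs no structure theorem, Weyl group actions, duality or infinite loop space machine. It uses only textbook facts on simplicial sets and fibrations, and the equivariant Whitehead theorem.

Several ingredients are borrowed. Varying $M$ in exact sequences is the strategy of \cite{dsn}, and the induction over subgroups is that of \cite{gm}; see also \cite{tw}. The $A_H$ are the functors that \cite{gm} attaches to coinduced Weyl group modules, and the identification in Proposition~\ref{basic} is a special case of one in \cite{dsn}. The simplicial description in Lemma~\ref{simplicial} is known from \cite{n,ap}, and dimension shifting by induced modules is a familiar device in group homology. The new point is that, because $D$ is exact, the coinduced case suffices.

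Sections 2 and 3 prove (i), including all the ingredients just mentioned. Section~4 deduces (ii), and is the only place where stable homotopy theory is used.

\section{The construction and a basic example}

In this section we recall the functor $X\hot M$, describe it simplicially, and introduce the coefficients $A_H$.

A \emph{Mackey functor} $M$ assigns an abelian group $M(T)$ to each finite $G$-set, with functorial transfers $f_*$ and restrictions $f^*$. It takes disjoint unions to direct sums, and satisfies $f^*t_*=q_*p^*$ for every pullback square
\begin{equation}\label{pullback}
\vcenter{\xymatrix{
C\times_TS\ar[r]^-q\ar[d]_p & S\ar[d]^f\\
C\ar[r]^t & T.}}
\end{equation}
Kernels and cokernels of maps of Mackey functors are formed objectwise.

\begin{definition}[\cite{n,dsn}]
For a $G$-space $Y$, let
$$
Y\otimes_{\gf}M=\Bigl(\coprod_{C\in\gf}\Map_G(C,Y)\times M(C)\Bigr)\Big/(\gamma f,c)\sim(\gamma,f_*c).
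$$
It is a topological abelian group under disjoint union of the sets $C$. For a based $G$-space $X$, let $(X\hot M)(T)$ be the quotient of $(X\times T)\otimes_{\gf}M$ by $(*\times T)\otimes_{\gf}M$. We write its elements as $[x,t,c]$, where $x\colon C\to X$ and $t\colon C\to T$ are $G$-maps and $c\in M(C)$. In the notation of \eqref{pullback}, restriction along $f\colon S\to T$ is
$$
f^*[x,t,c]=[xp,q,p^*c].
$$
This respects the relation by the pullback axiom, and is continuous because $t$ ranges over a discrete set. It makes $X\hot M$ a $\cg$-space, based at $0$.
\end{definition}

For the trivial group and $M(*)=A$, the value of $Y\hot M$ at a point is the group $A[Y]$.

For each based $G$-space $Z$ there is a natural map of $\cg$-spaces
\begin{equation}\label{psi}
\psi\colon\Phi Z\wedge(X\hot M)\to(Z\wedge X)\hot M;\quad
\alpha\wedge[x,t,c]\mapsto[\alpha t\wedge x,t,c],
\end{equation}
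where $T$ is an orbit and $\alpha\colon T\to Z$. The case $Z=[0,1]_+$ shows that $-\hot M$ preserves based homotopies.

Call a based $G$-space \emph{triangulable} if it is $G$-homeomorphic to the realization of a based simplicial $G$-set. Such spaces are $G$-CW complexes. They are closed under smash products, restriction to subgroups and induction from subgroups. They include $S^W$, since $S^W\cong P/\partial P$ for an invariant convex polytope $P\subset W$ with $0$ in its interior, and $P$ can be subdivided barycentrically. By the equivariant Whitehead theorem, every based $G$-CW complex $X$ is based $G$-homotopy equivalent to the triangulable space $|\Sing X|$.

We use three standard facts \cite[Chapters I and III]{gj}.
\begin{enumerate}
\item[(S1)] Realization preserves colimits and finite limits.
\item[(S2)] If $0\to P'\to P\to P''\to0$ is an exact sequence of simplicial abelian groups, then $|P|\to|P''|$ is a surjective Serre fibration with fiber $|P'|$.
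\item[(S3)] For a topological abelian group $P$, the chain complex $\Sing P$, with differential $\sum(-1)^id_i$, has homology naturally isomorphic to $\pi_*(P,0)$.
\end{enumerate}

\begin{lemma}\label{simplicial}
For a based simplicial $G$-set $K$, the topological group $(|K|\hot M)(T)$ is, naturally in $K$ and $M$, the realization of the simplicial abelian group
$$
n\mapsto\bigoplus_O M(O),
$$
where $O$ runs over the orbits of $K_n\wedge T_+$ other than the base point.
\end{lemma}

\begin{proof}
By (S1), $\Map_G(C,|L|)=|\Hom_G(C,L)|$ for a simplicial $G$-set $L$, and hence $|L|\otimes_{\gf}M$ is the realization of $n\mapsto L_n\otimes_{\gf}M$. The last group is the colimit of $M(C)$ over all maps $C\to L_n$. Factoring each map through its image shows that the finite $G$-subsets of $L_n$ are cofinal, so the colimit is the sum of $M(O)$ over the orbits of $L_n$. Now take $L=K\times T$ and divide by the summands coming from $*\times T$.
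\end{proof}

By this lemma and (S2), an inclusion $L\subset K$ gives objectwise a fibration sequence
\begin{equation}\label{pair}
|L|\hot M\to|K|\hot M\to|K/L|\hot M.
\end{equation}
For completeness, here is the usual deduction of the nonequivariant theorem.

\begin{lemma}[\cite{dt,mccord}]\label{dtlemma}
The map \eqref{classical} is a weak equivalence for triangulable $Y$.
\end{lemma}

\begin{proof}
By iteration we may take $d=1$. Let $I=[0,1]$, based at $0$. The quotient map $q\colon I\wedge Y\to S^1\wedge Y$ induces a fibration $q_*\colon A[I\wedge Y]\to A[S^1\wedge Y]$ with fiber $A[Y]$. Its total space is contracted by the maps $r_s(a\wedge y)=sa\wedge y$. The formula $\xi\mapsto(s\mapsto q_*r_{s*}\xi)$ maps this fibration to the path fibration over the same base, and restricts to \eqref{classical} on fibers. Compare the two long exact sequences.
\end{proof}

\begin{example}\label{AH}
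For a subgroup $H$ and an abelian group $A$, let $A_H(T)=A^{T^H}$ be the group of all functions $T^H\to A$. Restriction along $f$ is composition with $f^H$, and transfer is summation over the fibers of $f^H$. This is a Mackey functor because $T\mapsto T^H$ preserves pullbacks and disjoint unions. Note that $A_H(G/J)=0$ unless $H$ is conjugate to a subgroup of $J$.
\end{example}

\begin{lemma}\label{cover}
Suppose that $M(G/J)=0$ for all proper subgroups $J$ of $H$, and let $A=M(G/H)$. Then there is a map of Mackey functors $\varepsilon\colon A_H\to M$ that is surjective at $G/H$.
\end{lemma}

\begin{proof}
For $c\in A^{T^H}$ put $\varepsilon(c)=\sum_{u\in T^H}u_*c(u)$. This commutes with transfers, and the summand $u=eH$ shows that it is surjective for $T=G/H$.

Given $f\colon S\to T$, the pullback of $u\colon G/H\to T$ along $f$ is $G\times_Hf^{-1}(u)$. It has one orbit $G/H$ for each $H$-fixed point of $f^{-1}(u)$, and $M$ vanishes on its other orbits. The pullback axiom therefore gives
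$$
f^*u_*a=\sum_{s\in S^H,\ f(s)=u}s_*a\qquad(a\in A).
$$
Taking $a=c(u)$ and summing over $u$ gives $f^*\varepsilon(c)=\varepsilon(f^*c)$.
\end{proof}

\section{$\varOmega$-$\cg$-spectra and dimension shifting}

The \emph{$W$th loop space} of a based $\cg$-space $\cx$ is given by
$$
(\varOmega^W\cx)(T)=\Map_{\cg\ct}(\Phi(S^W\wedge T_+),\cx).
$$
By the Yoneda lemma, $\varOmega^0\cx=\cx$. For $Z=S^W$, the map \eqref{psi} has an adjoint
\begin{equation}\label{phi}
\phi\colon X\hot M\to\varOmega^W((\varSigma^WX)\hot M).
\end{equation}
Explicitly, for $\xi\in(X\hot M)(T)$, the $G/H$ component of $\phi_T(\xi)$ sends the point $w\wedge u$ of $(S^W\wedge T_+)^H$ to $\psi(w\wedge u^*\xi)$. Each $\phi_T$ is a continuous homomorphism, natural in $X$ and $M$.

\begin{theorem}[dos Santos and Nie]\label{main}
For every Mackey functor $M$, based $G$-CW complex $X$ and representation $W$, the map \eqref{phi} is a weak equivalence of $\cg$-spaces. In other words, the $\cg$-spaces $(\varSigma^VX)\hot M$, with structure maps $\psi$, form an $\varOmega$-$\cg$-spectrum.
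\end{theorem}

We prepare for the proof in three steps. The first treats the coefficients of Example~\ref{AH}.

\begin{proposition}\label{basic}
If $X$ is triangulable and $M=A_H$, then $\phi$ is a weak equivalence.
\end{proposition}

\begin{proof}
For a based space $Z$, let $RZ$ be the $\cg$-space $T\mapsto Z^{T^H}$. Evaluation at the orbit $G/H$ and its point $eH$ is a homeomorphism
$$
\Map_{\cg\ct}(\cy,RZ)\cong\Map_*(\cy(G/H),Z);
$$
the inverse sends $g$ to $y\mapsto(g(u^*y))_{u\in T^H}$. In particular,
\begin{equation}\label{loopR}
(\varOmega^WRZ)(T)\cong\Map_*(S^{W^H}\wedge T^H_+,Z)=(\Omega^{W^H}Z)^{T^H}.
\end{equation}

Define $\theta\colon X\hot A_H\to R(A[X^H])$ by
$$
\theta[x,t,c](u)=\sum_{z\in C^H,\ t(z)=u}c(z)\,x(z).
$$
It commutes with restrictions because $(C\times_TS)^H=C^H\times_{T^H}S^H$. For $X=|K|$, Lemma~\ref{simplicial} exhibits $\theta_T$ as the realization of the isomorphisms
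$$
\bigoplus_OA^{O^H}=\bigoplus_{(K_n^H\smallsetminus *)\times T^H}A=A[K_n^H]^{T^H}.
$$
So $\theta$ is an isomorphism of $\cg$-spaces, for $X$ and likewise for $\varSigma^WX$. By \eqref{psi},
$$
\theta\bigl(\psi(w\wedge u^*\xi)\bigr)(eH)=w\wedge\theta(u^*\xi)(eH)=w\wedge\theta(\xi)(u),
$$
where $w\wedge\sum a_iy_i$ means $\sum a_i(w\wedge y_i)$. Thus $\theta$ and \eqref{loopR} identify $\phi_T$ with the product, over $u\in T^H$, of copies of the map
$$
A[X^H]\to\Omega^{W^H}A[S^{W^H}\wedge X^H]
$$
of Lemma~\ref{dtlemma}.
\end{proof}

The second step shows that both sides of \eqref{phi} are exact in $M$. The source is covered by the case $W=0$.

\begin{proposition}\label{exact}
For triangulable $X$ and any $W$ and $T$, the functor
$$
M\mapsto\Sing\bigl(\varOmega^W((\varSigma^WX)\hot M)(T)\bigr)
$$
from Mackey functors to chain complexes is exact.
\end{proposition}

\begin{proof}
Let $0\to M'\to M\to M''\to0$ be exact, and apply $(\varSigma^WX)\hot-$ to obtain $\cp'\to\cp\to\cp''$. By Lemma~\ref{simplicial} and (S2), $\cp\to\cp''$ is objectwise a surjective Serre fibration with kernel $\cp'$, topology included. This gives left exactness. With $Y=S^W\wedge T_+$, it remains to show that every map $\Phi(Y\wedge\Delta^n_+)\to\cp''$ lifts to $\cp$.

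We claim that
\begin{equation}\label{conn}
\pi_i\,\cp'(G/H)=0\quad\text{for }i<d=\dim W^H.
\end{equation}
Write $W=W^H\oplus U$ as an $H$-representation. By Lemma~\ref{simplicial}, $\cp'(G/H)$ is isomorphic to $(Z\hot M')(G/G)$, where
$$
Z=S^W\wedge X\wedge G/H_+\cong(\Delta^d/\partial\Delta^d)\wedge\bigl(G_+\wedge_H(S^U\wedge X)\bigr).
$$
The right side is the realization of a simplicial $G$-set that is a point in degrees below $d$. The corresponding simplicial group in Lemma~\ref{simplicial} is zero in those degrees, which proves \eqref{conn}.

We construct the lift one cell of $Y$ at a time. A cell $G/H\times D^m$ has $m\le\dim W^H$, because $Y^H=S^{W^H}\wedge T^H_+$. By the Yoneda lemma, extending over this cell amounts to solving a lifting problem
$$
\xymatrix{
S^{m-1}\times\Delta^n\ar[r]\ar[d] & \cp(G/H)\ar[d]\\
D^m\times\Delta^n\ar[r]\ar@{-->}[ru] & \cp''(G/H).}
$$
Let $v$ be a vertex of $\Delta^n$. The problem can be solved on $D^m\times v$: for $m=0$ by surjectivity, and for $m>0$ because the obstruction lies in $\pi_{m-1}$ of a fiber, which is zero by \eqref{conn}. The solution extends, since $D^m\times\Delta^n$ deformation retracts onto the subcomplex $D^m\times v\cup S^{m-1}\times\Delta^n$.
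\end{proof}

The third step is pure algebra.

\begin{lemma}[Dimension shifting]\label{shift}
Let $D$ be an exact functor from Mackey functors to chain complexes concentrated in nonnegative degrees. If $D(A_H)$ is acyclic for all $A$ and $H$, then $D(M)$ is acyclic for all $M$.
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_r$ represent the conjugacy classes of subgroups, listed by nondecreasing order. Let $\cm_i$ be the class of Mackey functors that vanish on $G/J_1,\dots,G/J_i$. Then $\cm_r$ contains only zero, and $\cm_0$ contains everything. We assume that $D$ is acyclic on $\cm_i$ and prove that it is acyclic on $\cm_{i-1}$.

For $M\in\cm_{i-1}$, Lemma~\ref{cover} applies with $H=J_i$. The kernel $N$, image $B$ and cokernel $Q$ of $\varepsilon$ fit into exact sequences
$$
0\to N\to A_{J_i}\to B\to0,\qquad 0\to B\to M\to Q\to0.
$$
Here $N\in\cm_{i-1}$ because $A_{J_i}\in\cm_{i-1}$, and $Q\in\cm_i$ because $\varepsilon$ is surjective at $G/J_i$. Since $D(Q)$ and $D(A_{J_i})$ are acyclic,
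$$
H_nD(M)\cong H_nD(B)\cong H_{n-1}D(N).
$$
So if $H_{n-1}D$ vanishes on all of $\cm_{i-1}$, then so does $H_nD$. As $H_{-1}D=0$, induction on $n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both sides of \eqref{phi} preserve based homotopies in $X$, so we may assume that $X$ is triangulable. Fix $T$, and let $D(M)$ be the mapping cone of the chain map $\Sing\phi_T$. It is concentrated in nonnegative degrees. By (S3), it is acyclic if and only if $\phi_T$ induces isomorphisms on $\pi_n(-,0)$ for all $n\ge0$. For a homomorphism of topological groups, this means that $\phi_T$ is a weak equivalence. The functor $D$ is exact by Proposition~\ref{exact}, and each $D(A_H)$ is acyclic by Proposition~\ref{basic}. Lemma~\ref{shift} now applies.
\end{proof}

\section{Eilenberg-Mac~Lane spectra and equivariant homology}

We now deduce the applications of Theorem~\ref{main}. Write $\{-,-\}$ for morphisms in the $G$-equivariant stable homotopy category. We need the following standard facts.
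\begin{enumerate}
\item[(E1)] A weak equivalence of based $\cg$-spaces induces a bijection on $[\Phi Y,-]_{\cg\ct}$ for every based $G$-CW complex $Y$. Every based $\cg$-space $\cx$ admits a weak equivalence $\Phi Z\to\cx$ with $Z$ a based $G$-CW complex, and then $[Y,Z]_G\cong[\Phi Y,\cx]_{\cg\ct}$. See \cite{elmendorf} and \cite[Chapters V and VI]{may}.
\item[(E2)] The $G$-spectrum $HM$ is characterized by its homotopy Mackey functors, which are $M$ in degree $0$ and zero in other degrees. One has $\widetilde H^G_V(X;M)=\{S^V,HM\wedge X\}$. See \cite[Chapter XIII]{may}.
\item[(E3)] Finite $G$-sets are self-dual. Precisely, let $\delta\colon S_+\wedge S_+\to S^0$ send the diagonal of $S\times S$ to the non-base point and everything else to the base point. For $G$-spectra $Y$ and $E$, the map
$$
\omega\colon\{Y,E\wedge S_+\}\to\{Y\wedge S_+,E\};\quad g\mapsto(\id\wedge\delta)(g\wedge\id)
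$$
is an isomorphism. For $Y=S^0$, it carries the map induced by $f\colon S\to S'$ to the transfer $f_*$ of the Mackey functor $\underline\pi_0E$. See \cite[II.6, III.2 and V.9]{lms}.
\end{enumerate}

Let $\rho$ be the regular representation. By (E1), choose based $G$-CW complexes $E_n$ with weak equivalences $\Phi E_n\to S^{n\rho}\hot M$, and maps $S^\rho\wedge E_n\to E_{n+1}$ that lift $\psi$ up to homotopy. They form a $G$-prespectrum $E$. Any such choices will do; an explicit model by a bar construction is given in \cite[\S4]{dsn}.

\begin{theorem}[dos Santos and Nie]\label{rog}
The prespectrum $E$ is an $\Omega$-$G$-spectrum equivalent to $HM$, and $S^V\hot M$ is weakly equivalent to the fixed point system of an Eilenberg-Mac~Lane space $K(M,V)$. For based $G$-CW complexes $X$ there is a natural isomorphism
$$
[\Phi S^V,X\hot M]_{\cg\ct}\cong\widetilde H^G_V(X;M).
$$
\end{theorem}

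\begin{proof}
For based $G$-CW complexes $X$ and $Y$, put $h(Y,X)=[\Phi Y,X\hot M]_{\cg\ct}$. The map $\psi$ allows us to smash a class with a complex $Z$ on the left, giving $h(Y,X)\to h(Z\wedge Y,Z\wedge X)$, and symmetrically on the right. The two operations commute. By Theorem~\ref{main} and (E1), they are bijective for $Z=S^W$. Since $[Y,E_n]_G=h(Y,S^{n\rho})$, it follows that $E$ is an $\Omega$-$G$-spectrum.

For $k\in\mathbb Z$, put $h_k(Y,X)=h(Y\wedge S^{k+j},X\wedge S^j)$ with $j$ large. Then
\begin{equation}\label{coeff}
h_0(T_+,S_+)=M(T\times S),\qquad h_k(T_+,S_+)=0\quad(k\ne0).
\end{equation}
For $k\ge0$ this holds because $(S_+\hot M)(T)=M(T\times S)$ is discrete, and for $k<0$ it follows from \eqref{conn}. For large $n$ we have
$$
\underline\pi_kE(T)=h(S^{n\rho+k}\wedge T_+,S^{n\rho})\cong h_k(T_+,S^0),
$$
so the homotopy of $E$ is concentrated in degree $0$.

Now let $Y$ be finite. The maps $\Phi(E_n\wedge X)\to(S^{n\rho}\wedge X)\hot M$ given by $\psi$ define a natural homomorphism
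\begin{align*}
\lambda\colon\{Y,E\wedge X\}&=\varinjlim_n\,[S^{n\rho}\wedge Y,E_n\wedge X]_G\\
&\to\varinjlim_n\,h(S^{n\rho}\wedge Y,S^{n\rho}\wedge X)=h(Y,X).
\end{align*}
It is bijective for $X=S^0$, and it commutes with smashing on the right by a finite complex. Hence the square
$$
\xymatrix{
\{T_+,E\wedge S_+\}\ar[r]^-\lambda\ar[d]_\omega^\cong & h(T_+,S_+)\ar[d]^\omega\\
\{T_+\wedge S_+,E\}\ar[r]^-\lambda_-\cong & h(T_+\wedge S_+,S^0)}
$$
commutes, where the right map also smashes with $S_+$ and applies $\delta$. That map restricts an element of $M(T\times S)$ along a projection to $T\times S\times S$, and then keeps its component on the diagonal copy of $T\times S$. So it is the identity of $M(T\times S)$, and the top map is an isomorphism.

Take $T$ to be a point. The bottom isomorphism $\underline\pi_0E(S)\cong M(S)$ respects restrictions because $\lambda$ is natural in $Y$. It respects transfers by the square, (E3) and the naturality of $\lambda$ in $X$. Thus $E\simeq HM$ by (E2). If $W\oplus V\cong n\rho$, then Theorem~\ref{main} shows that $S^V\hot M$ is weakly equivalent to $\Phi\Omega^WE_n$, and $\Omega^WE_n$ is the $V$th space $K(M,V)$ of $HM$.

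Finally, $\lambda$ commutes with suspension, so it extends to all degrees $k\in\mathbb Z$. For $Y=T_+$ and $X=S_+$ it is an isomorphism in degree $0$ by the square, and in other degrees both sides vanish, by (E3) and \eqref{coeff}. Both sides take Puppe sequences in either variable to long exact sequences; for the second variable of $h$ this follows from \eqref{pair}. Induction on cells and the five lemma show that $\lambda$ is an isomorphism for finite $X$ and $Y$. A general $X$ may be assumed triangulable. Both sides are then the colimits of their values on finite subcomplexes of $X$, by compactness of $Y$ and Lemma~\ref{simplicial}. Taking $Y=S^V$ gives the stated isomorphism.
\end{proof}

\end{document}
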